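\documentclass[twocolumn,prl]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Measuring Abelian and non-Abelian Chern-Simons invariants at the quantum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chern-Simons (CS) invariant of a two-band quantum gas was recently extracted from Bloch state tomography.
Here this measurement is extended, theoretically, to any number of bands, and its best possible precision is determined.
We prove that the non-Abelian CS invariant equals the Hopf invariant of an auxiliary two-band state plus the integral of an explicit gauge-invariant density.
For analytic bands this gives an exponentially convergent mesh formula that needs no smooth gauge.
With $M$ independent samples, pure or mixed, the smallest attainable error is asymptotically $S/\sqrt M$, with $S$ in closed form.
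Measurements on single samples reach this limit, and collective measurements cannot beat it.
A quantized invariant is obtained exactly, with exponentially small failure probability.
We also prove that the nonlocal Hopf term is unavoidable: every local formula misses the axion angle by at least $\pi/2$ on some state.
\end{abstract}

\maketitle

The three-form introduced by Chern and Simons in 1974 assigns a number to a connection over a closed 3D space~\cite{CS}.
It later became the action of a field theory of knots and links~\cite{Witten}.
In band theory, the same number gives the axion angle $\theta$ of a 3D insulator, the geometric part of its magnetoelectric response~\cite{QHZ,EMV}.
For two bands it reduces to the integer Hopf invariant~\cite{Whitehead,MRW}.

Let $P(\bm k)$ be a smooth projector onto $r$ of $N$ bands, with $1\le r<N$ and $\bm k\in T^3=[-\pi,\pi)^3$.
One coordinate may be a rescaled time.
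We assume that the first Chern numbers vanish~\cite{note}, so a smooth orthonormal $N\times r$ frame $u$ exists~\cite{Panati}.
With $a=u^\dagger du$ and wedge products understood, the CS invariant is
\begin{equation}\label{def}
I[P]=-\frac1{4\pi^2}\int_{T^3}\tr\Big(a\,da+\frac23a^3\Big)\pmod 2 ,
\end{equation}
and $\theta=-\pi I$.
Errors are measured by $|x|_*$, the distance from $x$ to the nearest even integer.
For $r=1$, $I$ is the real number $\int\bm A\cdot\bm J\,d^3k$, with $A=ia/2\pi$ and $\bm J=\nabla\times\bm A$.
The connection then follows from the observable curvature by solving a linear equation.
For $r>1$ this step is not available.

Recently, Yi \emph{et al.}~\cite{Yi} measured Eq.~(\ref{def}) for $N=2$, $r=1$ in a quenched Raman lattice, following the proposal of Ref.~\cite{Wang}.
They reported $0.92\pm0.18$ and $-0.85\pm0.34$ where the ideal values are $\pm1$, and suggested non-Abelian extensions for two particular four-band models.
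A general measurement scheme has to answer three questions:
i) how is $I$ computed from the projectors that tomography supplies?
ii) what precision can a given number of atoms provide?
iii) is a nonlocal reconstruction necessary?

The first question is familiar in electronic structure theory.
Coh \emph{et al.}~\cite{Coh} pointed out the lack of an exactly gauge-invariant mesh prescription for $r>1$, and Cole and Vanderbilt~\cite{Cole} restated the problem in 2026.
Existing methods construct a smooth gauge~\cite{Coh,Cole,Gontier}, track gauge discontinuities~\cite{Liu}, or use higher Berry phases that agree with $\theta$ in model calculations~\cite{Heinsdorf}.
One can also pass through the spectrum of an auxiliary Dirac operator~\cite{APS,Coste}.
On the second question, nearly optimal algorithms are known for the 2D Chern number with oracle access to the Hamiltonian~\cite{Imamura}, and Cram\'er-Rao bounds are known for the parameters of a given band~\cite{Mera}.
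We know of no sharp limit for the CS invariant of an unknown state.

In this work, we answer the three questions for all $N$ and $r$.
The answers are the identity~(\ref{main}), the matching bounds~(\ref{upper}) and~(\ref{lower}), and the obstruction~(\ref{nogo}).
All results are analytical and are proved in the Supplemental Material.

The scheme starts by extracting a two-band state from $P$.
Let $W$ be the $N\times(r-1)$ matrix of the first $r-1$ basis vectors, and let $Y$ project onto basis vectors $r$ and $r+1$.
Define
\begin{equation}\label{aux}
\begin{aligned}
G&=W^\dagger PW, & X&=WG^{-1}W^\dagger,\\
p&=P-PXP, & y&=\tr(Yp),\\
Q&=YpY/y, & w&=y\det G .
\end{aligned}
\end{equation}
For $r=1$, set $X=0$ and $\det G=1$.
The matrix $Q$ is a pure state of two orbitals.
For a filled set of fermionic bands, it is the state left after postselecting orbitals $1,\dots,r-1$ as occupied and $r+2,\dots,N$ as empty.
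The probability of that outcome is $w$, which is zero if $G$ is singular.

For every $P$, almost every constant orthonormal basis gives $w>0$ on all of $T^3$.
In any such basis,
\begin{equation}\label{main}
I[P]=H[Q]+\int_{T^3}\Omega\pmod2 ,
\end{equation}
where $H[Q]$ is the integer Hopf invariant of $Q$, and
\begin{equation}\label{Omega}
\begin{aligned}
-4\pi^2\Omega={}&\tr\big(B\,dP\,dP-\tfrac13B^3\big)\\
&+\beta\,\tr\big(p\,dp\,dp+Q\,dQ\,dQ\big),\\
B={}&P\,dP\,XP-PX\,dP\,p,\\
\beta={}&\tr\big(Y[p,dp]\big)/2y .
\end{aligned}
\end{equation}
The Hopf term is the quantity evaluated in Ref.~\cite{Yi}.
If $\bm J=\sum_{\bm m}\bm J_{\bm m}e^{i\bm m\cdot\bm k}$ is the vector field dual to $i\tr(Q\,dQ\,dQ)/2\pi$, then
\begin{equation}\label{Hopf}
H[Q]=(2\pi)^3\sum_{\bm m\ne0}\frac{i\,\bm J_{-\bm m}\cdot(\bm m\times\bm J_{\bm m})}{|\bm m|^2}.
\end{equation}
Both $\Omega$ and $\bm J$ are rational in $P$ and its first derivatives.
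Thus the two-band analysis contains the only nonlocal step needed for any number of bands.

It matters that $W$ has $r-1$ columns.
The projection gauge~\cite{Cole} uses $r$ trial orbitals and is singular where one complex determinant vanishes, which can happen along stable lines.
For a two-band state with $H\ne0$, every constant trial orbital fails, because the state covers the Bloch sphere.
Equation~(\ref{main}) fails only where two complex determinants vanish together.
These are four real conditions on three coordinates.

Now suppose that $P$ is real analytic and that projectors within $\epsilon$ of it are known on an $L^3$ mesh, with $L$ odd.
Take derivatives from the trigonometric interpolant, and replace the integral and Fourier coefficients by their discrete versions.
The result $I_L$ costs $O(L^3\log L)$ operations and is unaffected by any change of gauge at the mesh points.
It obeys
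\begin{equation}\label{mesh}
|I_L-I|_*\le C\big(e^{-cL}+\epsilon L\log^3L\big)
\end{equation}
once the right side is small, with constants depending on $P$ and the basis.
Applying Eq.~(\ref{main}) instead to the spectral projector of the interpolant removes the dependence on the basis.
That prescription also converges exponentially, and is an exactly gauge-invariant function of the overlaps between mesh states.

We go on to the statistical error.
A \emph{sample} at a chosen $\bm k$ is an independent copy of a state $\omega(\bm k)$ of a bounded number of atoms in the $N$ orbitals.
The family $\omega$ is smooth, and may be mixed, bosonic or fermionic.
Its one-body matrix $\rho_{ab}=\langle c_b^\dagger c_a\rangle$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_N$.
We assume $\lambda_r-\lambda_{r+1}\ge g>0$, and take $P=\Pi(\rho)$ to project onto the top $r$ eigenvectors.
For two bands, $\Pi$ is the normalization of the Bloch vector used in Ref.~\cite{Yi}.

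The response of the invariant to a change of state is $\delta I=\int\tr(\Lambda\,\delta\rho)\,d^3k$, where, in the eigenbasis of $\rho$,
\begin{equation}\label{Lambda}
\begin{aligned}
\Lambda_{ab}&=\Gamma_{ab}/|\lambda_a-\lambda_b|,\\
\Gamma&=\frac{1}{2\pi^2}(2P-1)\,\epsilon^{\mu\nu\lambda}\,\partial_\mu P\,\partial_\nu P\,\partial_\lambda P .
\end{aligned}
\end{equation}
Both matrices are Hermitian, and their entries are zero unless $a$ and $b$ lie on opposite sides of the gap.
Writing $\hat\Lambda=\sum\Lambda_{ab}c_a^\dagger c_b$, we define
\begin{equation}\label{S}
S[\omega]=\int_{T^3}v(\bm k)\,d^3k,\qquad v^2=\langle\hat\Lambda^2\rangle_{\omega(\bm k)} .
\end{equation}
For filled bands, $v^2=\frac12\tr\Gamma^2$.

Let $R_M(\omega)$ be the root mean square error of a protocol using $M$ samples.
There is a protocol, requiring no prior knowledge of $\omega$, for which
\begin{equation}\label{upper}
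R_M(\omega)\le\frac{S[\omega]+o(1)}{\sqrt M}.
\end{equation}
The $o(1)$ is uniform over families with gap at least $g$ and bounded $C^3$ norm.
The protocol spends a vanishing fraction of the samples on tomography, and then measures the estimated $\hat\Lambda$ at momenta drawn with density close to $v/S$.
Each measurement is a rotation of the orbitals followed by atom counting.

No protocol does better.
For every $\omega$ and $0\le S'<S[\omega]$, there is a smooth curve $\omega_t$ with $\omega_0=\omega$ such that
\begin{equation}\label{lower}
\sup_{|t|\le\tau}R_M(\omega_t)\ge\frac{S'}{\sqrt M+\pi/(2\tau)}
\end{equation}
for all sufficiently small $\tau$, all $M$ and all protocols.
Biased estimates, adaptive momenta and joint measurements on all samples are allowed.
If $\omega$ consists of pure states, Slater determinants or single-atom states, so does $\omega_t$.
Hence $S$ is the exact local asymptotic minimax constant.

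As an example, take filled Dirac bands, $P=(1-\hat{\bm h}\cdot\bm\gamma)/2$ with anticommuting $4\times4$ matrices $\bm\gamma$.
Equation~(\ref{S}) gives $S=3\mathcal V/(4\sqrt2\pi^2)$, where $\mathcal V$ is the three-volume swept by the unit vector $\hat{\bm h}$, counted with multiplicity.
In a topological phase of the time-reversal-invariant model proposed in Ref.~\cite{Yi}, $\hat{\bm h}$ covers $S^3$, so $S\ge3/(2\sqrt2)$.
This sets the cost of testing quantization without assuming the symmetry.

If $I$ is known to be an integer, it can be found with failure probability at most $Ce^{-cM}$.
For two bands, $\Gamma=0$ and homotopy invariance gives an explicit version.
Let $\bm n(\bm k)$ be the ideal Bloch vector, and let $\bar{\bm b}_j$ be the mean measured vector at mesh point $\bm k_j$.
Suppose that $\bar{\bm b}_j\cdot\bm n(\bm k)\ge\kappa>0$ throughout the eight cells touching each $\bm k_j$.
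Interpolating, normalizing, and only then differentiating returns the exact integer $H[\bm n]$, except with probability at most
\begin{equation}\label{exact}
6L^3\exp\big[-\kappa^2M/(18L^3)\big].
\end{equation}
Damping and calibration errors that respect this condition cause no bias, even if they spoil the periodicity in time.
We have not tested the condition on the data of Ref.~\cite{Yi}.

Finally, we ask whether the nonlocal term could be removed.
Call a formula \emph{local} if
\begin{equation}\label{local}
\mathcal F[P]=\sum_i\mathcal F_i\big(P|_{V_i}\big)\pmod 2,
\end{equation}
where the $V_i$ are finitely many open coordinate cubes of side $1/2$ and the $\mathcal F_i$ are arbitrary real functions, possibly discontinuous.
This covers integrals of densities in $P$ and its derivatives.
On a fine mesh it covers sums over links, plaquettes or cells, like those for the Berry phase~\cite{KSV} and the Chern number~\cite{FHS}.
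For every $N$, $r$ and local $\mathcal F$, there is a smooth $P$ with
\begin{equation}\label{nogo}
\big|\mathcal F[P]-I[P]\big|_*\ge\tfrac12 .
\end{equation}
The supremum of the error is also at least $1/2$ on every open dense set of states.
For two bands the bound is sharp, since the constant guess $1/2$ attains it.
By contrast, Eq.~(\ref{main}) gives $I=\int\Omega$ modulo $1$ on the open dense set $w>0$.
For generic states, therefore, $\theta$ is local modulo $\pi$ and is not local modulo $2\pi$.
The obstruction is the exchange sign of skyrmions~\cite{WZ}.
It does not exclude formulas restricted to a symmetry class.

In summary, the CS invariant of any number of bands follows from tomography through one Hopf invariant and one local integral, and can be measured with optimal precision.
The precision limit concerns independent samples; coherent access to the preparation of the state is a stronger resource.
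Reaching the optimal constant requires a momentum-dependent measurement basis, whereas Eqs.~(\ref{mesh}) and~(\ref{exact}) need only ordinary tomography.

\onecolumngrid
\newpage
\setcounter{equation}{0}
\renewcommand\theequation{S\arabic{equation}}

\begin{center}
{\bf\large Supplemental Material}
\end{center}

We derive the reduction to the Hopf invariant, the choice of basis, the variation of the invariant, the mesh estimates, the measurement protocol, the quantum limit and the absence of a local formula.
Constants $C,c>0$ may change from line to line.

\subsection{The relationship between the CS invariant and the Hopf invariant}

Transgression along generic sections is a classical method in the theory of characteristic classes~\cite{Cheeger,Harvey}, and related decompositions of CS forms appear in Refs.~\cite{Duan,Moroianu}.
We use it to obtain a formula in the measured projector alone.

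Write $\mathrm{cs}(a)=\tr(a\,da+\frac23a^3)$ and $F=da+a^2$.
We need two standard facts~\cite{CS,Witten}.
First, a change of frame $h:T^3\to GL(r,\mathbb C)$ changes $\int\mathrm{cs}$ by $-\frac13\int\tr(h^{-1}dh)^3$.
This lies in $8\pi^2\mathbb Z$, because it is homotopy invariant and $GL(r,\mathbb C)$ retracts onto $U(r)$.
Equation~(\ref{def}) can therefore be evaluated in any smooth frame $e$, with $a=(e^\dagger e)^{-1}e^\dagger de$.
Second, along a path of connections,
\begin{equation}\label{var}
\frac{d}{dt}\int\mathrm{cs}(a_t)=2\int\tr(\dot a_tF_t).
\end{equation}
For $a_t=a_0+tb$ we have $F_t=(1-t)F_0+tF_1-t(1-t)b^2$, so
\begin{equation}\label{trans}
\int\mathrm{cs}(a_1)-\int\mathrm{cs}(a_0)=\int\tr\big[b(F_0+F_1)-\tfrac13b^3\big].
\end{equation}
Assume now that $w>0$.

1) \emph{From $r$ bands to one.}
The matrix $PXP$ is the orthogonal projector onto the columns of $PW$.
Thus $p$ is a rank-one projector, and $W^\dagger p=0$.
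The columns of $PW$ span a trivial bundle, so $p$ has the same vanishing Chern numbers as $P$.
Hence $p=\psi\psi^\dagger$ for a smooth unit vector $\psi$.

Use the frame $e=(PW,\psi)$, with dual frame $e^\#=\binom{G^{-1}W^\dagger P}{\psi^\dagger}$.
These satisfy $e^\#e=1$ and $ee^\#=P$.
From $P\psi=\psi$ and $W^\dagger\psi=0$ we get $W^\dagger P\,d\psi=-W^\dagger dP\,\psi$.
With $\alpha=\psi^\dagger d\psi$,
\begin{equation}
e^\#de=\begin{pmatrix}0&0\\0&\alpha\end{pmatrix}
+\begin{pmatrix}G^{-1}W^\dagger P\,dP\,W&-G^{-1}W^\dagger dP\,\psi\\ \psi^\dagger dP\,W&0\end{pmatrix}\equiv a_0+b .
\end{equation}
The lower right entry of $b$ vanishes, so $\tr(bF_0)=0$.
The Berry curvature is $eF_1e^\#=P\,dP\,dP$, and
\begin{equation}
ebe^\#=PXP\,dP\,XP-PX\,dP\,p+p\,dP\,XP=B .
\end{equation}
Since $BP=B$, Eq.~(\ref{trans}) gives
\begin{equation}\label{step1}
\int\mathrm{cs}(e^\#de)=\int\alpha\,d\alpha+\int\tr\big(B\,dP\,dP-\tfrac13B^3\big).
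\end{equation}

2) \emph{From $N$ orbitals to two.}
Put $z=Y\psi/\sqrt y$, so that $Q=zz^\dagger$, and let $\alpha'=z^\dagger dz$.
Using $d\psi=\psi\alpha+dp\,\psi$ and $dp=p\,dp+dp\,p$,
\begin{equation}
\alpha'=\alpha+\frac{\tr(Y\,dp\,p)}{y}-\frac{dy}{2y}=\alpha-\beta .
\end{equation}
Also $d\alpha=\tr(p\,dp\,dp)$ and $d\alpha'=\tr(Q\,dQ\,dQ)$.
Equation~(\ref{trans}) gives
\begin{equation}\label{step2}
\int\alpha\,d\alpha=\int\alpha'd\alpha'+\int\beta\,(d\alpha+d\alpha').
\end{equation}
The number $H[Q]=-\frac1{4\pi^2}\int\alpha'd\alpha'$ is, up to orientation, the degree of $z:T^3\to S^3$~\cite{Whitehead}.
Equations~(\ref{step1}) and~(\ref{step2}) prove Eq.~(\ref{main}).
For $r=1$ no change of frame is made, and the identity holds between real numbers.

Adding a closed form to $\alpha'$ leaves $\int\alpha'd\alpha'$ unchanged.
We may therefore use the Coulomb potential $\bm A_{\bm m}=i\bm m\times\bm J_{\bm m}/|\bm m|^2$, which gives Eq.~(\ref{Hopf}).

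\subsection{Choosing the basis}

For an $N\times r$ matrix $Z$, let $m_i(Z)$ be its minor on rows $1,\dots,r-1$ and $r-1+i$, for $i=1,2$.
Put $w(Z)=|m_1|^2+|m_2|^2$.
For an orthonormal frame of $P$, this is independent of the frame and smooth in $P$.
Evaluating it on $(PWG^{-1/2},\psi)$ gives $y\det G$, and both minors vanish if $G$ is singular.
It is therefore the function $w$ of Eq.~(\ref{aux}).

Let $Z$ have independent standard complex Gaussian entries.
Gram-Schmidt orthogonalization of its first $r-1$ rows gives independent squared lengths with gamma distributions of shapes $r,r-1,\dots,2$.
The components of the next two rows along the remaining direction give one more independent factor of shape $2$.
The product of these factors is $w(Z)$.
All shapes exceed $3/2$, so $\mathbb E\,w(Z)^{-3/2}<\infty$.
The frame $u=Z(Z^\dagger Z)^{-1/2}$ is uniformly distributed and independent of $Z^\dagger Z$, and $w(Z)=w(u)\det Z^\dagger Z$.
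Hence $\mathbb E\,w(u)^{-3/2}<\infty$.

Now fix $P$ and choose the basis by Haar measure.
At each $\bm k$ the rotated projector is uniformly distributed.
By Fubini's theorem, $\int w^{-3/2}d^3k$ is finite almost surely.
A zero of the smooth nonnegative function $w$ at $\bm k_0$ would give $w\le C|\bm k-\bm k_0|^2$, and the integral would diverge.
Thus $w>0$ everywhere for almost every basis.
Good rotations occur arbitrarily near the identity, so in a fixed basis the open condition $w>0$ is also dense.

\subsection{The variation of the CS invariant}

Along a path $P_t$, transport the frame by $\dot u=\dot Pu$.
Then $\dot a=u^\dagger(\dot P\,dP-dP\,\dot P)u$ and $F=u^\dagger dP\,dP\,u$.
Using $P\,dP=dP\,(1-P)$ and cyclicity of the trace,
\begin{equation}
\tr(\dot aF)=\tr\big[\dot P(1-2P)(dP)^3\big].
\end{equation}
Equation~(\ref{var}) then gives $\dot I=\int\tr(\Gamma\dot P)\,d^3k$, the projector form of the second Chern form in Ref.~\cite{QHZ}.
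For $P=\Pi(\rho)$, first-order perturbation theory gives $\dot P_{ab}=\dot\rho_{ab}/|\lambda_a-\lambda_b|$ across the gap, and zero otherwise.
Hence
\begin{equation}\label{first}
\dot I=\int\tr(\Lambda\dot\rho)\,d^3k,\qquad \tr(\Lambda\rho)=0 .
\end{equation}

Let $\rho$ have gap at least $g$, and let $\rho_0$ be any smooth Hermitian field with
$\sup\|\rho-\rho_0\|\le\delta\le g/4$ and $\sup\|\partial(\rho-\rho_0)\|\le\delta'\le1$.
The gap stays at least $g/2$ on the segment between them, so the Chern numbers agree.
On gapped matrices, $\Lambda$ is a smooth function of $(\rho,\partial\rho)$.
It therefore changes by at most $C(\delta+\delta')$ along the segment.
Write $I_0$ and $\Lambda_0$ for the values at $\rho_0$.
Integrating Eq.~(\ref{first}) gives
\begin{equation}\label{Taylor}
|I-I_0|_*\le C\delta,\qquad
\Big|I-I_0-\int\tr(\Lambda_0\rho)\,d^3k\Big|_*\le C\delta(\delta+\delta') .
\end{equation}
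Here $C$ depends only on $N$, $g$ and the $C^1$ norm of $\rho$.

For a Slater determinant, $\Lambda=\Gamma$, and Wick's theorem gives $v^2=\tr[\Gamma P\Gamma(1-P)]=\frac12\tr\Gamma^2$.
In the Dirac example, $\epsilon^{\mu\nu\lambda}\partial_\mu P\partial_\nu P\partial_\lambda P$ is a $4\times4$ unitary times $\frac34\mathcal J$, where $\mathcal J$ is the volume Jacobian of $\hat{\bm h}$.
Thus $v=3\mathcal J/(4\sqrt2\pi^2)$.

\subsection{Interpolating the data}

We use three facts about trigonometric polynomials of degree at most $(L-1)/2$ in each variable, obtained by applying the results of Ref.~\cite{Zygmund} coordinatewise.
Interpolation on the $L^3$ mesh has norm at most $C\log^3L$ in the supremum norm.
Differentiation has norm at most $L$.
A $C^3$ function has an approximant $T$ with error $CL^{-3}$ and derivative error $CL^{-2}$; for an analytic function both errors are $Ce^{-cL}$.

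Let $\rho_0$ interpolate data that lie within $\epsilon$ of $\rho$.
Applying the first two facts to $\rho_0-T$, we may take
\begin{equation}\label{interp}
\delta=C(L^{-3}+\epsilon)\log^3L,\qquad\delta'=L\delta ,
\end{equation}
with $e^{-cL}$ in place of $L^{-3}$ in the analytic case.

To prove Eq.~(\ref{mesh}), take $\rho=P$.
The inputs $(P,\partial P)$ at the mesh points have error at most $\delta'$.
Since $w>0$, the values of $\Omega$ and $\bm J$ computed from them have error $O(\delta')$; we keep their real parts.
The multiplier in Eq.~(\ref{Hopf}) has norm at most one, so by Parseval's identity $I_L$ changes by $O(\delta')$.
With exact inputs, $\Omega$ and $\bm J$ are analytic and their Fourier coefficients decay exponentially.
The errors from aliasing and truncation are then $O(e^{-cL})$, which proves Eq.~(\ref{mesh}).

The second prescription is $I[\Pi(\rho_0)]$.
By Eq.~(\ref{Taylor}), its error is at most $C(e^{-cL}+\epsilon\log^3L)$.
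The overlaps between all mesh states determine those states up to one constant unitary, which does not change $I$.
This prescription therefore depends only on the overlaps.
It is gauge invariant because $\rho_0$ is built from projectors.

\subsection{The measurement protocol}

We adapt the one-step estimator of semiparametric statistics~\cite{Bickel} and two-stage quantum estimation~\cite{GillMassar}.
An observable $\hat E=\sum E_{ab}c_a^\dagger c_b$ is measured by rotating to the eigenbasis of $E$ and counting atoms.
Its outcomes are bounded by $C\|E\|$.

1) \emph{Preliminary tomography.}
Take an odd $L\sim M^{1/9}$ and a basis $E_1,\dots,E_{N^2}$ of Hermitian matrices.
Divide about $M/\log M$ samples equally among the mesh points and the observables $\hat E_i+\hat E_l$, $i\le l$.
Record empirical first and second moments.
These estimate $\rho(\bm k_j)$ and, by polarization, the quadratic form $E\mapsto\langle\hat E^2\rangle$.
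Call the estimated form $\mathcal Q_j$.

Each setting receives of order $M^{2/3}/\log M$ samples.
By Hoeffding's inequality~\cite{Hoeffding} and a union bound, all errors are at most $\epsilon=CM^{-1/3}\log M$, except with probability $M^{-2}$.
Outside this exceptional event, Eq.~(\ref{interp}) gives
\begin{equation}\label{rates}
\delta\le CM^{-1/3}\log^4M,\qquad\delta'\le CM^{-2/9}\log^4M .
\end{equation}
Compute $I_0$ from the interpolant $\rho_0$ by Eq.~(\ref{main}), and $\Lambda_0$ by Eq.~(\ref{Lambda}).
If $\rho_0$ is gapless or has a nonzero Chern number, return $0$.
For large $M$, this happens only in the exceptional event.

2) \emph{The choice of momenta.}
Put $v_0(\bm k)^2=\max\{0,\mathcal Q_j(\Lambda_0(\bm k))\}$, where $\bm k_j$ is the nearest mesh point.
Outside the exceptional event, $v_0^2$, $v^2$ and $\langle\hat\Lambda_0^2\rangle$ differ uniformly by $O(L^{-1}+\delta')=O(M^{-1/9})$.
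With $\eta=1/\log M$ and $M$ large, it follows that
\begin{equation}\label{Z}
\langle\hat\Lambda_0^2\rangle\le(v_0+\eta)^2,\qquad \mathcal Z\equiv\int(v_0+\eta)\,d^3k=S+o(1).
\end{equation}
Draw the momenta of the remaining $M'=M[1-o(1)]$ samples independently from the density $\mu=(v_0+\eta)/\mathcal Z$.

3) \emph{The final estimate.}
Measure $\hat\Lambda_0(\bm k_i)$ on sample $i$, with outcome $\xi_i$, and return
\begin{equation}
I_{\rm est}=I_0+\frac1{M'}\sum_i\frac{\xi_i}{\mu(\bm k_i)} .
\end{equation}
Conditional on step 1, the summands are independent with mean $\int\tr(\Lambda_0\rho)\,d^3k$.
Their second moment is $\int\langle\hat\Lambda_0^2\rangle\mu^{-1}d^3k\le\mathcal Z^2$, by Eq.~(\ref{Z}).
Equations~(\ref{Taylor}) and~(\ref{rates}) bound the bias by $CM^{-5/9}\log^8M$.
In the exceptional event the error is at most $1$.
Therefore
\begin{equation}
R_M\le\frac{S+o(1)}{\sqrt{M'}}+CM^{-5/9}\log^8M+M^{-1},
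\end{equation}
which is Eq.~(\ref{upper}).
All estimates are uniform given $N$, $g$, the bound on the atom number and the $C^3$ bound.

\subsection{Determining a quantized invariant}

Suppose that $I$ is an integer, and that $g$ and a $C^3$ bound are known.
Fix $L$ large and then $\epsilon$ small, so that Eqs.~(\ref{Taylor}) and~(\ref{interp}) give $|I-I_0|_*<1/2$.
Spend all samples on tomography and round $I_0$.
By Hoeffding's inequality, the result is wrong with probability at most $Ce^{-cM}$.

For Eq.~(\ref{exact}), let $M=3L^3m$, and measure each Pauli matrix on $m$ single atoms at each mesh point.
One component of the empirical vector $\bm b_j$ errs by at least $\kappa/\sqrt3$ with probability at most $2e^{-m\kappa^2/6}$.
Summing over the $3L^3$ components gives Eq.~(\ref{exact}).
If no such error occurs, then $\bm b_j\cdot\bm n>0$ on the cells touching $\bm k_j$.

Take a smooth nonnegative partition of unity $f_j$ on $T^3$, with $f_j$ vanishing outside those cells, and set $\bm b=\sum_jf_j\bm b_j$.
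Then $\bm b\cdot\bm n>0$ everywhere, so $(1-t)\bm n+t\bm b$ never vanishes for $0\le t\le1$.
The fields $\bm b/|\bm b|$ and $\bm n$ are homotopic, and Eq.~(\ref{Hopf}) gives the same integer for both.

\subsection{The quantum limit}

The argument combines the statistical distance between states~\cite{BC}, a simulation of each sample by a fixed resource state~\cite{KD}, and the van Trees inequality~\cite{GillLevit}.
We give it in a form that needs no regularity assumption on the protocol.

1) \emph{The curve of states.}
For a fixed $\eta>0$, put
\begin{equation}
\hat T=\frac{\hat\Lambda}{\sqrt{v^2+\eta^2}},\qquad
\omega_t=\frac{e^{t\hat T}\omega\,e^{t\hat T}}{\tr(e^{2t\hat T}\omega)} .
\end{equation}
Since $\hat T$ is a one-body operator, this preserves pure states, Slater determinants and fixed atom number.
Equation~(\ref{first}) gives $\langle\hat T\rangle_\omega=0$, and hence $\dot\omega_0=\hat T\omega+\omega\hat T$.
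A continuous real lift $I(t)$ of the invariant then satisfies
\begin{equation}
\dot I(0)=2\int\frac{v^2}{\sqrt{v^2+\eta^2}}\,d^3k>2S'
\end{equation}
for small $\eta$.
At $t=0$, the variance of $\hat T$ is uniformly below $1$.
Choose $\tau<1/4$ so small that, for $|t|\le2\tau$, the gap stays open, the variance is at most $1$, $\dot I\ge2S'$, and $I(t)$ stays in an interval of length $1$.

2) \emph{Distinguishability.}
Purify $\omega(\bm k)$, apply $e^{t\hat T}$, and normalize.
The resulting purification $\Phi_t(\bm k)$ moves with Fubini-Study speed equal to the standard deviation of $\hat T$.
Thus $|\langle\Phi_t|\Phi_{t'}\rangle|\ge\cos(t-t')$ at every $\bm k$.

Fix $t\ne t'$, and take qubit states $\chi_t,\chi_{t'}$ with overlap $\cos(t-t')$.
For each $\bm k$, choose ancilla states $\nu_t,\nu_{t'}$ with overlap $\cos(t-t')/\langle\Phi_t|\Phi_{t'}\rangle$.
The map $\chi_t\mapsto\Phi_t\otimes\nu_t$, $\chi_{t'}\mapsto\Phi_{t'}\otimes\nu_{t'}$ preserves inner products and is an isometry.
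One qubit therefore supplies one sample at any requested momentum.
For these two hypotheses, every adaptive or collective protocol is a measurement on $M$ such qubits.

Let $f_t(x)$ be the density of its outcome.
A measurement cannot decrease fidelity, so $\int\sqrt{f_tf_{t'}}\ge\cos^M(t-t')$, and
\begin{equation}\label{Hell}
\big\|\sqrt{f_t}-\sqrt{f_{t'}}\big\|_2^2\le2\big[1-\cos^M(t-t')\big]\le M(t-t')^2 .
\end{equation}
By this continuity, a mixture of the outcome laws at rational $t$ is a common reference measure for all the densities.

3) \emph{The error bound.}
Fold the circle $\mathbb R/2\mathbb Z$ onto the unit interval containing $I(t)$.
Folding does not increase distances.
We may thus assume that $I_{\rm est}(x)$ lies in this interval, with bounded real error $D(x,t)=I_{\rm est}(x)-I(t)$.

Let $\phi(t)=\tau^{-1/2}\cos(\pi t/2\tau)$ on $[-\tau,\tau]$, and zero elsewhere.
Then $\|\phi\|_2=1$ and $\|\phi'\|_2=\pi/(2\tau)$.
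Set $\Psi(x,t)=\phi(t)\sqrt{f_t(x)}$ and $\Psi_h(x,t)=\Psi(x,t+h)$, for $0<h<\tau$.
Equation~(\ref{Hell}) gives $\|\Psi_h-\Psi\|_2\le h[\sqrt M+\pi/(2\tau)]$.
Shifting $t$ and applying the Cauchy-Schwarz inequality,
\begin{equation}
2S'h\le\int[I(t)-I(t-h)]\phi^2dt=\iint D\,(\Psi_h^2-\Psi^2)
\le h\Big(\sqrt M+\frac\pi{2\tau}\Big)\|D(\Psi_h+\Psi)\|_2 .
\end{equation}
As $h\to0$, the last norm tends to $2\|D\Psi\|_2\le2\sup_{|t|\le\tau}R_M(\omega_t)$.
This proves Eq.~(\ref{lower}).

\subsection{The absence of a local formula}

The Hopf term counts skyrmion exchanges~\cite{WZ}, and its parity is known to require a spin structure in field theory~\cite{FKS}.
We compare exchanges in which all local contributions cancel, in the spirit of Ref.~\cite{LevinWen}.
The cancellation is the one that prevents sign changes from turning a $3\times3$ permanent into a determinant~\cite{Polya}.
Constant bands do not affect $I$, so it suffices to construct two-band states.

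1) \emph{The paths.}
Write $\zeta=k_x+ik_y$ and $t=k_z$.
Place three centers $\zeta_1,\zeta_2,\zeta_3$ of charge $q_j=1$ at $-1,0,1$, and a fixed center $\zeta_4=2$ of charge $q_4=-3$.
Divide the $t$ circle into nine moves, separated by nine pauses of length $3/5$.
Group the moves into three rounds, labeled by permutations $s_1,s_2,s_3$ of $\{-1,0,1\}$.
In a round with permutation $s$, the center at $a$ follows the three segments
\begin{equation}
a\ \to\ a+ia\ \to\ s(a)+ia\ \to\ s(a).
\end{equation}
Each move uses a fixed smooth time profile that is flat at its ends.
Any two centers are always at least $1$ apart.

2) \emph{The states.}
Let $\varphi_j=\arg(\zeta-\zeta_j)$ and $\Theta=\sum_jq_j\varphi_j$.
The total charge is zero, so for $|\zeta|>2$ we may use the single-valued branch $\Theta=\sum_jq_j\operatorname{Arg}(1-\zeta_j/\zeta)$.
Cut it off smoothly to zero between $|\zeta|=5/2$ and $|\zeta|=3$.
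Let $\vartheta$ be a smooth radial profile, equal to $0$ near radius $0$ and to $\pi/2$ near radius $1/5$.
Define
\begin{equation}
z=e^{i\Theta}\big(e^{-iq_j\varphi_j}\cos\vartheta,\ \sin\vartheta\big)^T
\quad\text{for }|\zeta-\zeta_j|\le\tfrac15,
\end{equation}
with $\vartheta$ evaluated at $|\zeta-\zeta_j|$, and $z=(0,e^{i\Theta})^T$ outside these discs.
This is a smooth unit vector on $T^3$.
The projector $P=zz^\dagger$ is constant outside the discs, and inside disc $j$ it depends only on $\zeta-\zeta_j$.

3) \emph{Their invariants.}
Inside disc $j$,
\begin{equation}
-iz^\dagger dz=q_j\sin^2\!\vartheta\,d\varphi_j+\sum_{l\ne j}q_l\,d\varphi_l .
\end{equation}
Its derivative is $q_j\,d(\sin^2\vartheta)\,d\varphi_j$, and the curvature vanishes outside the discs.
The self term in Eq.~(\ref{def}) contains $d\varphi_j$ twice and vanishes.
In the other terms, integrate over $t$ at fixed $\zeta-\zeta_j$.
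The angle $\varphi_l$ is harmonic in disc $j$, so its average on a circle equals its value at the center.
Hence
\begin{equation}
I=\frac1\pi\sum_{j<l}q_jq_l\,\Delta\arg(\zeta_j-\zeta_l),
\end{equation}
where $\Delta$ is the continuous change over one period, starting between rounds.
Thus $e^{i\pi I}$ is the phase acquired by $\prod_{j<l}(\zeta_j-\zeta_l)^{q_jq_l}$.
This product is antisymmetric in the three moving centers, so
\begin{equation}\label{parity}
I=\operatorname{par}(s_1)+\operatorname{par}(s_2)+\operatorname{par}(s_3)\pmod2 ,
\end{equation}
where the parity is $0$ for even and $1$ for odd permutations.

4) \emph{The value of a local formula.}
The time interval of a cube of side $1/2$ lies within one move and its two adjacent pauses.
In the first move of a round, $P$ is independent of the permutations.
In the second, the moving discs lie in the strips $|k_y-a|\le1/5$.
The cube meets at most one strip, so its contents depend on at most one value $s(a)$.
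In the third, the strips are $|k_x-b|\le1/5$, and its contents depend on at most one value $s^{-1}(b)$.

Any function of $s(a)$ or of $s^{-1}(b)$ is linear in the permutation matrix of $s$.
By Eq.~(\ref{parity}), the error therefore has the form
\begin{equation}\label{add}
\mathcal F-I=\text{const}+\sum_{l=1}^3e_l(s_l)\pmod2,\qquad
e_l(s)=\sum_ax_l\big(a,s(a)\big)-\operatorname{par}(s),
\end{equation}
for some real numbers $x_l(a,b)$.

5) \emph{The contradiction.}
Each pair $(a,b)$ occurs in exactly one even and one odd permutation.
Thus $\sum_{\rm even}e_l-\sum_{\rm odd}e_l=3$.
Match the three even permutations with the three odd ones.
Since $|3|_*=1$, some matched pair $s_l^0,s_l^1$ has $|e_l(s_l^0)-e_l(s_l^1)|_*\ge1/3$.

Consider the eight states obtained by choosing one member of this pair in each round.
Suppose that all eight errors have representatives in $(-1/2,1/2)$.
By Eq.~(\ref{add}), their mixed second differences are even integers.
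These have modulus below $2$, so they vanish.
The representatives then form an affine function on $\{0,1\}^3$ with three slopes of modulus at least $1/3$.
Its maximum exceeds its minimum by at least $1$, a contradiction.
This proves Eq.~(\ref{nogo}).
Gauge-dependent local terms with a gauge-invariant sum are included, by fixing any rule that assigns a frame to each projector.

6) \emph{Generic states.}
Let $\mathcal O$ be an open dense set of states in the $C^\infty$ topology.
For fixed $P$, the map $U\mapsto UPU^\dagger$ on smooth unitary fields is continuous.
It is also open: if $P'$ is near $P$, the unitary polar factor of $P'P+(1-P')(1-P)$ is near $1$ and conjugates $P$ to $P'$.
The preimage of $\mathcal O$ is therefore open and dense.

Intersecting finitely many preimages, we find fields $U$ arbitrarily near $1$ that carry all $6^3$ states above into $\mathcal O$.
The formula $P\mapsto\mathcal F[UPU^\dagger]$ is local, so it differs from $I[P]$ by at least $1/2$ on one of them.
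By Eq.~(\ref{Taylor}), $I[UPU^\dagger]\to I[P]$ as $U\to1$.
Hence $\sup_{\mathcal O}|\mathcal F-I|_*\ge1/2$.

\begin{thebibliography}{99}
\bibitem{note} For nonzero Chern numbers, one may define the invariant as $I[P\oplus P_{\rm ref}]$, with a fixed reference state of opposite Chern numbers. Equation~(\ref{main}) then applies to the direct sum.
\end{thebibliography}

\end{document}
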